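\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of higher-order Tracy--Widom fluctuations for multicritical Schur measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of the theorem of Betea, Bouttier and Walsh that the first part of a partition under an order $m$ multicritical Schur measure has higher-order Tracy--Widom fluctuations, with exponent $1/(2m+1)$. The proof starts from the Jacobi--Trudi determinant. An increasing sequence of orthogonal projections expresses the law of the first part through one Hankel matrix, and a first-order Taylor bound lets us take the limit of this matrix by dominated convergence. We also recover the limit shape from the same matrix, using Parseval's identity.

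\tableofcontents

\section{Introduction}

\subsection{Context, earlier proofs and outline}

Under the Plancherel measure, the first part of a large random partition fluctuates according to the Tracy--Widom GUE distribution~\cite{BDJ,BOO}. Higher-order analogues of this distribution were found by Le Doussal, Majumdar and Schehr~\cite{LMS} for the momenta of trapped fermions. Betea, Bouttier and Walsh~\cite{BBW} showed that they also occur for random partitions, once the parameters of Okounkov's Schur measure~\cite{Ok} are suitably tuned. This paper is concerned with the proof of their theorem.

The argument in~\cite{BBW} has three stages. Fermionic operators and Wick's lemma give the correlation kernel as a double contour integral. A saddle point analysis, with a shrinking central region and a separate tail estimate, gives the limit of the kernel. Hadamard's inequality then controls the Fredholm series. Kimura and Zahabi~\cite{KZ} reached the same limit independently, by formally rescaling the difference equation of the multivariate Bessel functions which make up the kernel. Aida and Kimura~\cite{AK} recently put the approach through these functions on a rigorous footing for shifted Schur measures. They too start from fermions, and their edge theorem concerns correlation functions.

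Our proof consists of one identity, Proposition~\ref{prop:exact}, and one estimate, Lemma~\ref{lem:airy}. The identity is quick to prove because the weights are squares: finite truncations of the measure correspond to orthogonal projections on nested subspaces, and these converge without any computation. The estimate is quick to prove because one Taylor bound gives an integrable majorant on a whole circle, for every $m$ and every position on the lattice. We thus need no Fock space, correlation functions, double integrals, splitting of contours or bounds on Fredholm series. The only result quoted from operator theory is the continuity of the determinant in trace norm.

Several ingredients come from earlier work. The identity itself is known: it follows from~\cite{Ok}, and the case needed for the first part amounts to Gessel's theorem~\cite{Ge} combined with the Geronimo--Case--Borodin--Okounkov formula~\cite{GC,BO}. Other proofs without fermions are given in~\cite{Jo,BR,BW}. Our finite-dimensional step uses Cauchy--Binet as in~\cite{Ge} and commutes two factors in a determinant as in~\cite{TW98}, and a description of these measures by shift-invariant subspaces appears in~\cite{La}. Rescaling the Hankel factors of a kernel separately is a device used by Tracy and Widom~\cite{TW04}; for the classical Bessel kernel, see~\cite[Appendix~A]{Ti} for the same passage to a Hilbert--Schmidt limit as ours. Our circle of integration is the one chosen in~\cite{BBW}, following~\cite{BB}. What we contribute is the short, self-contained route through these ideas.

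\paragraph*{Outline}
Section~\ref{sec:statements} states the edge theorem and its companion on limit shapes. In Section~\ref{sec:projections} we prove the exact identity. In Section~\ref{sec:asymptotics} we rewrite the hypotheses in terms of an action, then treat the limit shape and the edge in turn. The proof of the edge theorem is made up of Sections~\ref{sec:projections}, \ref{sec:action} and~\ref{sec:edge}, and does not use Section~\ref{sec:shape}.

\subsection{Multicritical Schur measures: setting and statements}\label{sec:statements}

We write a partition as $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, with $\ell(\lambda)$ non-zero parts followed by zeros. Given $\theta>0$ and a finitely supported real sequence $\gamma=(\gamma_r)_{r\ge1}$, put
\begin{equation}\label{eq:jt}
h(z)=\exp\Big[\theta\sum_{r}\gamma_rz^r\Big]=\sum_{p\in\Z}h_pz^p,
\qquad
s_\lambda=\det_{1\le i,j\le n}h_{\lambda_i-i+j}.
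\end{equation}
Since $h_0=1$ and $h_p=0$ for $p<0$, the determinant has the same value for all $n\ge\ell(\lambda)$. By the Cauchy identity~\cite[Section~I.4]{Ma}, the weights
\begin{equation}\label{eq:measure}
\P(\lambda)=e^{-\theta^2\sum_r r\gamma_r^2}\,s_\lambda^2
\end{equation}
sum to one.

\begin{defn}[Multicritical measures~\cite{BBW}]
For an integer $m\ge1$, the measure~\eqref{eq:measure} is \emph{multicritical of order $m$} if
\begin{gather}
\sum_r r^{2q+1}\gamma_r=0\quad(q=1,\dots,m-1),\qquad \sum_r r^{2m+1}\gamma_r\ne0,\label{eq:vanishing}\\
\sum_r r^2\gamma_r\sin r\phi\ge0\quad(0\le\phi\le\pi).\label{eq:monotone}
\end{gather}
We then denote it by $\P^m_\theta$, and set
\[
b=2\sum_r r\gamma_r,\qquad \tilde b=2\sum_r(-1)^{r+1}r\gamma_r,\qquad
d=\frac{2(-1)^{m+1}}{(2m)!}\sum_r r^{2m+1}\gamma_r .
\]
\end{defn}

These three constants are positive, as we check in Section~\ref{sec:action}. The higher-order Airy function, Airy kernel and Tracy--Widom distribution are
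\begin{align}
\Ai_{2m+1}(x)&=\frac1{2\pi i}\int_{1+i\R}\exp\Big[(-1)^{m+1}\frac{\zeta^{2m+1}}{2m+1}-x\zeta\Big]d\zeta,\label{eq:airy}\\
\mathcal A_{2m+1}(x,y)&=\int_0^\infty\Ai_{2m+1}(x+v)\Ai_{2m+1}(y+v)\,dv,\label{eq:kernel}\\
F_{2m+1}(s)&=\det(1-\mathcal A_{2m+1})_{L^2([s,\infty))}.\label{eq:F}
\end{align}
The main theorem of~\cite{BBW} reads as follows.

\begin{thm}[Edge fluctuations~\cite{BBW}]\label{thm:edge}
For every multicritical measure of order $m$ and every $s\in\R$,
\[
\lim_{\theta\to\infty}\P^m_\theta\bigg[\frac{\lambda_1-b\theta}{(d\theta)^{1/(2m+1)}}\le s\bigg]=F_{2m+1}(s).
\]
\end{thm}

We prove it in Section~\ref{sec:edge}, by studying the counting variables
\[
N_k=\#\{i\ge1:\lambda_i-i\ge k\},\qquad k\in\Z.
\]
Note that $\lambda_1\le k$ exactly when $N_k=0$. The same variables describe the \emph{rescaled profile} $\psi_{\lambda,\theta}$, which is the boundary of the Young diagram in the Russian convention at scale $1/\theta$. It interpolates linearly between the values
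\begin{equation}\label{eq:profile}
\psi_{\lambda,\theta}(k/\theta)=(k+2N_k)/\theta,\qquad k\in\Z,
\end{equation}
so it has slopes $\pm1$ and equals $|x|$ for large $|x|$.

\begin{thm}[Limit shapes~\cite{BBW}]\label{thm:shape}
For $x\in[-\tilde b,b]$, let $\chi(x)\in[0,\pi]$ be the solution of $2\sum_r r\gamma_r\cos r\chi=x$ and let
\[
\Omega(x)=x+2\tilde b-\frac2\pi\int_{-\tilde b}^x\chi(v)\,dv .
\]
Let $\Omega(x)=|x|$ elsewhere. Under $\P_\theta^m$, we have $\sup_x|\psi_{\lambda,\theta}(x)-\Omega(x)|\to0$ in probability as $\theta\to\infty$. Moreover, $1-\Omega'(x)\sim\frac2\pi\big(\frac{b-x}{d}\big)^{1/(2m)}$ as $x\to b^-$.
\end{thm}

This is proved in Section~\ref{sec:shape}.

\section{Formulation in terms of orthogonal projections}\label{sec:projections}

In this section $\theta$ is fixed, and multicriticality plays no role. The \emph{multivariate Bessel functions} $J_p$ are the Laurent coefficients of
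\[
f(z)=\frac{h(z)}{h(1/z)}=\sum_{p\in\Z}J_pz^p .
\]
The function $f$ is holomorphic for $z\neq0$, and $|f|=1$ on the unit circle. The $J_p$ are real and decay faster than any exponential, so for each $k\in\Z$ the Hankel matrix
\[
H_k=(J_{k+i+j+1})_{i,j\ge0}
\]
is a self-adjoint Hilbert--Schmidt operator on $\ell^2(\Z_{\ge0})$.

\paragraph*{Fredholm determinants}
Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The map $B\mapsto\det(1+B)$ is continuous in trace norm~\cite[Theorem~3.4]{Si}. As $\|XY\|_1\le\|X\|_2\|Y\|_2$, it follows that for Hilbert--Schmidt operators $T_n,T$ and any scalar $t$,
\begin{equation}\label{eq:continuity}
\|T_n-T\|_2\to0\quad\Longrightarrow\quad\det(1-tT_nT_n^*)\to\det(1-tTT^*).
\end{equation}
All our Fredholm determinants, including~\eqref{eq:F}, will be of this form.\footnote{They agree with the usual Fredholm series: if $T$ has a square-integrable kernel, Andr\'eief's identity shows that the $n$-th term of the series for $\det(1-TT^*)$ is $(-1)^n\|{\wedge^n}T\|_2^2=(-1)^n\tr{\wedge^n}(TT^*)$.}

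\begin{prop}[Law of the counting variables]\label{prop:exact}
Under the measure~\eqref{eq:measure}, for all $k\in\Z$ and $t\in[0,1]$,
\[
\E\big[(1-t)^{N_k}\big]=\det(1-tH_k^2).
\]
In particular, taking $t=1$, we have $\P(\lambda_1\le k)=\det(1-H_k^2)$.
\end{prop}

\begin{proof}
We work in $L^2$ of the unit circle, with orthonormal basis $(z^p)_{p\in\Z}$. Let $P$ be the orthogonal projection on the closed span of the $z^p$ with $p\ge k$.

\emph{(i) Partitions with at most $n$ parts.}
Take $n>|k|$, and let $A:\mathbb C^n\to L^2$ have columns $z^{-1}h,\dots,z^{-n}h$. Its entries are $A_{p,j}=h_{p+j}$, so the rows with $p<-n$ vanish. The choices of $n$ rows $p_1>\dots>p_n\ge-n$ correspond to the partitions with $\ell(\lambda)\le n$ through $p_i=\lambda_i-i$. The minor on these rows is $s_\lambda$ by~\eqref{eq:jt}, and exactly $N_k$ of them have $p_i\ge k$. The Cauchy--Binet formula, which extends to square-summable columns by truncation, gives
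\[
\sum_{\ell(\lambda)\le n}(1-t)^{N_k}s_\lambda^2=\det\big(A^*(1-tP)A\big).
\]
The columns of $A$ are linearly independent, so we may divide by the same formula at $t=0$. Using $\det(1-XY)=\det(1-YX)$ for operators of finite rank, we get
\begin{equation}\label{eq:finite}
\E\big[(1-t)^{N_k}\,\big|\,\ell(\lambda)\le n\big]
=\det\big(1-t(A^*A)^{-1}A^*PA\big)=\det(1-tPK_nP),
\end{equation}
where $K_n=A(A^*A)^{-1}A^*$ is the orthogonal projection on $W_n=\operatorname{span}(z^{-1}h,\dots,z^{-n}h)$.

\emph{(ii) Letting $n$ grow.}
The spaces $W_n$ increase, and their union is dense in $W=hL_-$, where $L_-$ is the closed span of the negative powers of $z$. Both $h(1/z)$ and its reciprocal are absolutely convergent power series in $1/z$, so $h(1/z)L_-=L_-$ and hence $W=fL_-$. Since $|f|=1$, the functions $(z^{-j-1}f)_{j\ge0}$ form an orthonormal basis of $W$. In this basis and the basis $(z^{k+i})_{i\ge0}$ of the range of $P$, the restriction of $P$ to $W$ has matrix $H_k$. So, if $K$ is the orthogonal projection on $W$, then $PK$ is Hilbert--Schmidt and $\det(1-tPKP)=\det(1-tH_k^2)$.

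Now choose an orthonormal basis $e_1,e_2,\dots$ of $W$ whose first $n$ vectors span $W_n$ for each $n$. Then
\[
\|PK-PK_n\|_2^2=\sum_{j>n}\|Pe_j\|^2\longrightarrow0,
\]
as this is the tail of a convergent series. By~\eqref{eq:continuity}, the right side of~\eqref{eq:finite} tends to $\det(1-tH_k^2)$. The left side tends to $\E[(1-t)^{N_k}]$, because $\P(\ell(\lambda)\le n)\to1$.
\end{proof}

\section{Asymptotic analysis of the Hankel matrices}\label{sec:asymptotics}

From now on the measure is multicritical of order $m$, and the constants $c,C>0$ depend only on $\gamma$.

\subsection{The action}\label{sec:action}

Define
\[
S(\zeta)=2\sum_r\gamma_r\sinh r\zeta-b\zeta,\qquad D(\phi)=2\sum_r r\gamma_r\cos r\phi ,
\]
so that $f(e^\zeta)=e^{\theta S(\zeta)+b\theta\zeta}$. For real $\phi$, the value $S(i\phi)$ is purely imaginary and $S'(i\phi)=D(\phi)-b$. Expanding $\sinh$ and using~\eqref{eq:vanishing}, we find
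\begin{equation}\label{eq:local}
S(\zeta)=(-1)^{m+1}d\,\frac{\zeta^{2m+1}}{2m+1}+O(\zeta^{2m+3}),
\qquad b-D(\phi)=d\phi^{2m}+O(\phi^{2m+2})
\end{equation}
near zero, with $d\ne0$.

Condition~\eqref{eq:monotone} says that $D'\le0$ on $[0,\pi]$. Being analytic and non-constant, $D$ decreases strictly there, from $b$ to $-\tilde b$. Hence $d>0$, and $b,\tilde b>0$ because $D$ has mean zero. The even function $(b-D(\phi))/\phi^{2m}$ is thus continuous and positive on $[-\pi,\pi]$, which gives
\begin{equation}\label{eq:global}
S'(i\phi)\le-c\,\phi^{2m}\qquad(|\phi|\le\pi).
\end{equation}

\subsection{Limit shapes}\label{sec:shape}

As $|f|=1$ on the unit circle, we have $\sum_pJ_p^2=1$. Let $X_\theta$ be a random variable equal to $p/\theta$ with probability $J_p^2$, and let $\Phi$ be uniform on $[-\pi,\pi]$.

\begin{lem}[Macroscopic limit of the Bessel functions]\label{lem:parseval}
As $\theta\to\infty$, we have $\E(X_\theta-x)_+\to\E(D(\Phi)-x)_+$ for every $x\in\R$.
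\end{lem}

\begin{proof}
We have $f(e^{i\phi})=\exp\big[i\theta\int_0^\phi D\big]$. For real $\xi$, Parseval's identity gives
\[
\E\,e^{i\xi X_\theta}
=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{i(\phi+\xi/\theta)})\overline{f(e^{i\phi})}\,d\phi
=\E\exp\Big[i\theta\int_\Phi^{\Phi+\xi/\theta}D\Big]\longrightarrow\E\,e^{i\xi D(\Phi)},
\]
so $X_\theta\to D(\Phi)$ in law. Applied to the derivative of $f(e^{i\phi})$, it also gives $\E X_\theta^2=\E D(\Phi)^2$. The $X_\theta$ are therefore uniformly integrable, and the claim follows.
\end{proof}

The passage from the mean profile to uniform convergence goes as in~\cite{BBW}.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Differentiating Proposition~\ref{prop:exact} once and twice at $t=0^+$ gives
\[
\E N_k=\tr H_k^2=\sum_p(p-k)_+J_p^2=\theta\,\E(X_\theta-k/\theta)_+,
\qquad
\Var N_k=\tr(H_k^2-H_k^4)\le\E N_k .
\]
Fix $x$ and take $k=\lfloor\theta x\rfloor$. Then $\Var(N_k/\theta)=O(1/\theta)$, so by~\eqref{eq:profile} and Lemma~\ref{lem:parseval},
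\[
\psi_{\lambda,\theta}(x)\longrightarrow x+2\,\E(D(\Phi)-x)_+\qquad\text{in probability}.
\]
The limit equals $|x|$ outside $(-\tilde b,b)$, since $\E D(\Phi)=0$. Inside, its derivative is $1-2\chi(x)/\pi$. It is therefore $\Omega(x)$.

Both $\psi_{\lambda,\theta}$ and $\Omega$ are $1$-Lipschitz, so convergence on finite grids implies uniform convergence in probability on $[-\tilde b,b]$. Outside this interval, $\psi_{\lambda,\theta}(x)-|x|$ decreases to zero as $x$ moves outwards, so it is bounded by its value at the nearer endpoint. Finally, \eqref{eq:local} gives $b-x\sim d\chi(x)^{2m}$ as $x\to b^-$, which is the last assertion.
\end{proof}

\subsection{Edge fluctuations}\label{sec:edge}

Put $\eps=(d\theta)^{-1/(2m+1)}$, and take $\theta$ large enough that $\eps\le1$. For $p\in\Z$, put $x_p=\eps(p-b\theta)$.

\begin{lem}[Edge limit of the Bessel functions]\label{lem:airy}
The function $e^x\Ai_{2m+1}(x)$ is bounded and continuous on $\R$, and
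\[
\sup_{p\in\Z}\;e^{x_p}\big|\eps^{-1}J_p-\Ai_{2m+1}(x_p)\big|\longrightarrow0\qquad\text{as }\theta\to\infty .
\]
\end{lem}

\begin{proof}
Cauchy's formula on the circle $z=e^{\eps(1+iu)}$, $|u|\le\pi/\eps$, and the definition~\eqref{eq:airy} read
\[
e^{x_p}\eps^{-1}J_p=\frac1{2\pi}\int_\R g_\theta(u)e^{-iux_p}\,du,
\qquad
e^{x}\Ai_{2m+1}(x)=\frac1{2\pi}\int_\R g(u)e^{-iux}\,du,
\]
where
\[
g_\theta(u)=e^{\theta S(\eps(1+iu))}\,\mathbf 1_{|u|\le\pi/\eps},
\qquad
g(u)=\exp\Big[(-1)^{m+1}\frac{(1+iu)^{2m+1}}{2m+1}\Big].
\]
It is thus enough to show that $g$ is integrable and that $g_\theta\to g$ in $L^1(\R)$. Since $\theta\eps^{2m+1}=1/d$, pointwise convergence follows from~\eqref{eq:local}, and we only need an integrable majorant.

The entire function $S''$ vanishes to order $2m-1$ at zero, so $|S''(\zeta)|\le C|\zeta|^{2m-1}$ for $|\zeta|\le1+\pi$. For $|\phi|\le\pi$, apply Taylor's formula on the segment from $i\phi$ to $i\phi+\eps$. As $\Re S(i\phi)=0$, the bound~\eqref{eq:global} gives
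\begin{equation}\label{eq:taylor}
\Re S(\eps+i\phi)\le-c\,\eps\,\phi^{2m}+C\eps^2(\eps+|\phi|)^{2m-1}.
\end{equation}
The right side is homogeneous of degree $2m+1$ in $(\eps,\phi)$. Setting $\phi=\eps u$ and multiplying by $\theta$, we obtain
\[
|g_\theta(u)|\le\exp\Big[\frac{-c\,u^{2m}+C(1+|u|)^{2m-1}}{d}\Big]\qquad(u\in\R).
\]
This bound is integrable and does not depend on $\theta$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $k=\lfloor b\theta+s/\eps\rfloor$. By Proposition~\ref{prop:exact}, the probability in the statement is $\det(1-H_k^2)$. Embed $\ell^2(\Z_{\ge0})$ isometrically in $L^2([0,\infty))$ by sending the $j$-th basis vector to $\eps^{-1/2}\mathbf 1_{[j\eps,(j+1)\eps)}$. Extended by zero on the orthogonal complement, $H_k$ becomes the integral operator with kernel
\[
G_\theta(x,y)=\eps^{-1}J_p,\qquad p=k+1+\lfloor x/\eps\rfloor+\lfloor y/\eps\rfloor ,
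\]
and $\det(1-H_k^2)=\det(1-G_\theta^2)$. For this $p$ we have $|x_p-(s+x+y)|\le2\eps$. Lemma~\ref{lem:airy} therefore shows that
\[
G_\theta(x,y)\longrightarrow G(x,y):=\Ai_{2m+1}(s+x+y)
\qquad\text{and}\qquad
|G_\theta(x,y)|\le Ce^{-s-x-y}
\]
for all $x,y\ge0$, the bound holding for all large $\theta$. By dominated convergence, $\|G_\theta-G\|_2\to0$. These kernels are real and symmetric, so~\eqref{eq:continuity} gives $\det(1-G_\theta^2)\to\det(1-G^2)$. By~\eqref{eq:kernel}, the kernel of $G^2$ is $\mathcal A_{2m+1}(s+x,s+y)$, and the limit is $F_{2m+1}(s)$.
\end{proof}

\section{Conclusions and perspectives}

The analysis behind Theorem~\ref{thm:edge} comes down to the inequality~\eqref{eq:taylor}, and it matters that the remainder there shrinks with $\phi$. A remainder $O(\eps^3)$ uniform in $\phi$, as in the expansion used in the arXiv version of~\cite{BBW}, has order $\eps^{2-2m}$ after multiplication by $\theta$. For $m\ge2$ it gives no majorant independent of $\theta$. The homogeneous remainder is what allows the whole circle to be treated at once.

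The proof also gives slightly more than the statement. It uses~\eqref{eq:monotone} only to know that $D(\phi)<b$ for $0<\phi\le\pi$, so Theorem~\ref{thm:edge} holds under this weaker assumption, in agreement with Walsh's analysis of non-monotone $D$~\cite{Wa}. Keeping the parameter $t\in[0,1]$ in the last proof shows that $\E[(1-t)^{N_k}]\to\det(1-t\mathcal A_{2m+1})_{L^2([s,\infty))}$, so the counting variable $N_k$ at the edge converges in law.

The positive temperature measures of~\cite[Appendix~B]{BBW} have kernels which are not projections. It would be interesting to find an equally direct derivation of their exact formula.

\begin{thebibliography}{99}
\small

\bibitem{AK} H. Aida and T. Kimura, Multicritical scaling limit of shifted Schur measure, arXiv:2605.15744 (2026).

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.

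\bibitem{BB} D. Betea and J. Bouttier, The periodic Schur process and free fermions at finite temperature, \emph{Math. Phys. Anal. Geom.} 22 (2019), article 3.

\bibitem{BBW} D. Betea, J. Bouttier and H. Walsh, Multicritical Schur measures and higher-order analogues of the Tracy--Widom distribution, \emph{Math. Phys. Anal. Geom.} 27 (2024), article 2; arXiv:2307.05303.

\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} 37 (2000), 386--396.

\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000), 481--515.

\bibitem{BR} A. Borodin and E. M. Rains, Eynard--Mehta theorem, Schur process, and their Pfaffian analogs, \emph{J. Stat. Phys.} 121 (2005), 291--317.

\bibitem{BW} A. B\"ottcher and H. Widom, Szeg\H{o} via Jacobi, \emph{Linear Algebra Appl.} 419 (2006), 656--667.

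\bibitem{GC} J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the unit circle, \emph{J. Math. Phys.} 20 (1979), 299--310.

\bibitem{Ge} I. M. Gessel, Symmetric functions and P-recursiveness, \emph{J. Combin. Theory Ser. A} 53 (1990), 257--285.

\bibitem{Jo} K. Johansson, Random growth and random matrices, in \emph{European Congress of Mathematics (Barcelona, 2000)}, Vol.~I, Birkh\"auser, 2001, 445--456.

\bibitem{KZ} T. Kimura and A. Zahabi, Universal edge scaling in random partitions, \emph{Lett. Math. Phys.} 111 (2021), article 48; arXiv:2012.06424.

\bibitem{La} P. Lazag, A law of large numbers for local patterns in Schur measures and a Schur process, arXiv:2202.07578 (2022).

\bibitem{LMS} P. Le Doussal, S. N. Majumdar and G. Schehr, Multicritical edge statistics for the momenta of fermions in nonharmonic traps, \emph{Phys. Rev. Lett.} 121 (2018), 030603.

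\bibitem{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ok} A. Okounkov, Infinite wedge and random partitions, \emph{Selecta Math. (N.S.)} 7 (2001), 57--81.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Ti} M. Tierz, Edge universality in Floquet sideband spectra, arXiv:2604.05244 (2026).

\bibitem{TW98} C. A. Tracy and H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, \emph{J. Stat. Phys.} 92 (1998), 809--835.

\bibitem{TW04} C. A. Tracy and H. Widom, A limit theorem for shifted Schur measures, \emph{Duke Math. J.} 123 (2004), 171--208.

\bibitem{Wa} H. Walsh, Interface fluctuations associated with split Fermi seas, arXiv:2311.02056 (2023).

\end{thebibliography}

\end{document}
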